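\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Anyons in a network of wave-guides and the complexity of the ideal anyon gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ ideal anyons in the plane, subject to an external scalar potential and to nothing else. For bosons and fermions the ground state energy follows from a one-body calculation and can be computed in polynomial time. We prove that for every other fixed statistics parameter $\alpha$, computing it to inverse polynomial accuracy is QMA-complete. The main step is a dimensional reduction in a network of tight wave-guides, with errors polynomial in $N$. The statistical gauge field is removed inside each guide and leaves a hard-core condition, but exchange phases survive around the loops of the network. We use them to reproduce the full spectrum of any antiferromagnetic XY model on the triangular lattice.
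\end{abstract}

\maketitle

If $e_1\le e_2\le\dots$ are the eigenvalues of $-\Delta+V$, then $N$ free bosons have ground state energy $Ne_1$ and $N$ free fermions have $e_1+\dots+e_N$. No comparable rule is known for the intermediate statistics allowed in two dimensions~\cite{LM,GMS,Wil}. Even in a harmonic trap only part of the spectrum is explicit for $N\ge3$~\cite{Wu}, and whether the ideal anyon gas can be solved has remained open since the 1980s, see the reviews~\cite{Khare,Lun}. There is a one-body rule in the lowest Landau level~\cite{DVO}, and there are general bounds up to constant factors~\cite{LSol,LSei}. Beyond this one relies on approximations and numerics, recently in~\cite{Kom,Zhang,PTS}. Here we give the question a precise form. Is there an efficient procedure, of any kind, that takes $V$ and $N$ and returns the energy?

The standard way to answer negatively is to prove completeness for QMA, the quantum analogue of NP~\cite{KSV}. This has been done for spin systems~\cite{KKR,OT,PM} and for \emph{interacting} fermions and bosons~\cite{SV,WMN,CGW}. Continuum Schr\"odinger operators with many-body potentials are studied in~\cite{ZLLW}. For abelian anyons, the closest results we know concern controlled dynamics: a proposal for quantum computation~\cite{Lloyd}, and the universality of hopping gates for a one-dimensional lattice model with deformed commutation relations~\cite{TBG}. We know of no earlier hardness result for the energy of the ideal anyon gas, nor of a proof that this problem belongs to QMA.

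\bigskip

We prove both, for every non-integer statistics parameter. The starting point is the mechanism found by Rougerie and Yang~\cite{RY1,RY2} for anyons in one tight wave-guide. As long as the particles keep their order, a phase factor removes the Aharonov-Bohm potentials, and a Hardy inequality forces the wave-function to vanish where the order would change. Their limit, taken at fixed $N$, is the soluble Tonks-Girardeau gas. We apply the same two steps to a network of guides and keep track of the dependence on $N$. The limit is then a lattice model rich enough to encode any problem in QMA.

\section{Models and main results}

Let $\Omega\subset\R^2$ be an open square and $V$ a bounded real function. In the magnetic gauge the Hamiltonian is
\begin{equation}\label{eq:H}
H^\alpha_N(V)=\sum_{j=1}^N\big(D_j^2+V(\bx_j)\big),\qquad
D_j=-\im\nabla_j+\alpha\sum_{k\ne j}\frac{(\bx_j-\bx_k)^\perp}{|\bx_j-\bx_k|^2}.
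\end{equation}
We take the Friedrichs extension from smooth symmetric functions with compact support in $\Omega^N$ that vanish near the collisions $\bx_j=\bx_k$. Even integers $\alpha$ give free bosons and odd integers free fermions. For $V\ge0$ the diamagnetic inequality~\cite{HS} gives
\begin{equation}\label{eq:dia}
\big|e^{-tH^\alpha_N(V)}\Phi\big|\le e^{t\Delta}|\Phi|,
\end{equation}
with $\Delta$ the Laplacian of $\R^{2N}$. In particular the spectrum is discrete. We write $\lambda_k(\cdot)$ for the $k$-th eigenvalue of an operator, with multiplicity.

\medskip

\noindent\textbf{The problem} $\mathrm{ANYON}(\alpha)$. Here $\Omega=(0,1)^2$. The input consists of integers $N,K$ written in unary, a rational number $a$, and rational values in $[-K,K]$ at the points of $K^{-1}\Z^2\cap\overline\Omega$, which define $V$ by bilinear interpolation. One must decide whether $\lambda_1(H^\alpha_N(V))\le a$ or $\lambda_1(H^\alpha_N(V))\ge a+1/K$, given that one of the two holds.

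\medskip

We call $\alpha$ \emph{computable} if its first $b$ digits can be found in time polynomial in $b$. Rational numbers are an example.

\begin{theorem}[\textbf{Complexity of the ideal anyon gas}]\label{thm:main}\mbox{}\\
Fix a computable $\alpha\in\R$. If $\alpha\in\Z$, then $\mathrm{ANYON}(\alpha)$ is solvable in polynomial time. If $\alpha\notin\Z$, it is $\mathrm{QMA}$-complete.
\end{theorem}

Thus a polynomial-time rule for the energy, for a single non-integer $\alpha$, would imply $\mathrm{P}=\mathrm{QMA}$ and hence $\mathrm{P}=\mathrm{NP}$. An efficient quantum algorithm would imply $\mathrm{BQP}=\mathrm{QMA}$.

The hardness comes from a statement about spectra that involves no complexity assumption. Take $n$ sites of the triangular lattice in a box of side $K$, and nearest-neighbor weights $0\le J_{ij}\le K$. With $X_i,Y_i$ the Pauli matrices, set
\begin{equation}\label{eq:XY}
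H^{\rm XY}=\sum_{\langle ij\rangle}J_{ij}\,(X_iX_j+Y_iY_j).
\end{equation}
We use the following theorem of Piddock and Montanaro~\cite{PM}: for rational weights and $K$ polynomial in $n$, deciding between $\lambda_1(H^{\rm XY})\le a$ and $\lambda_1(H^{\rm XY})\ge a+1/\mathrm{poly}(n)$ is QMA-complete.

\begin{theorem}[\textbf{Spin spectra from statistics}]\label{thm:spin}\mbox{}\\
Let $\alpha\notin\Z$. For each Hamiltonian~\eqref{eq:XY} there are $N\le C_\alpha n$, a potential $V$ on the unit square and numbers $A>0$, $E_0$ such that
$$
\big|A\,\big(\lambda_k(H^\alpha_N(V))-E_0\big)-\lambda_k(H^{\rm XY})\big|\le 1/K\qquad\text{for all }k\le2^n .
$$
The quantities $\norm{V}_\infty$, $\norm{\nabla V}_\infty$, $A$, $A^{-1}$ and $|E_0|$ are bounded by a polynomial in $n$ and $K$. If $\alpha$ is computable, then $N,V,A,E_0$ can be computed to inverse polynomial accuracy in polynomial time.
\end{theorem}

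The link between~\eqref{eq:H} and~\eqref{eq:XY} is the usual model of hard-core lattice anyons, see e.g.~\cite{WDF} and, for general graphs,~\cite{HKR}. Let $(o_a)_{a\in\cA}$ be finitely many points of the plane, called sites. The Hilbert space has an orthonormal basis $|\sigma\rangle$ indexed by subsets $\sigma\subset\cA$, and $n_a$ is the occupation number of $a$. Let $\gamma$ be a path from $o_a$ to $o_b$ that avoids the other sites, and $\theta_\gamma(d)$ the variation of $\arg(\,\cdot-o_d)$ along it. The hop along $\gamma$ is
\begin{equation}\label{eq:hop}
T_\gamma|\sigma\rangle=\exp\Big(-\im\alpha\sum_{d\in\sigma\setminus\{a\}}\theta_\gamma(d)\Big)\,\big|(\sigma\setminus\{a\})\cup\{b\}\big\rangle
\end{equation}
if $a\in\sigma$ and $b\notin\sigma$, and $T_\gamma|\sigma\rangle=0$ otherwise.

A \emph{network} consists of pairwise disjoint compact convex polygons $R_a$, the rooms, and pairwise disjoint compact rectangles $Q_e$, the guides. Two opposite sides of each guide lie in the relative interiors of sides of two different rooms, and the guide meets the rooms nowhere else. Two rooms may be joined by several guides, and a room may have none. We fix a locally finite network that is periodic under a planar lattice and has algebraic vertices, and we consider finite subnetworks of it.

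Choose a site $o_a$ inside each room. If $e$ joins $a$ to $b$, let $T_e$ be the hop along a path in $R_a\cup Q_e\cup R_b$. For parameters $0\le u_a,t_e\le K$, with $K\ge1$, define on $N$-particle states
\begin{equation}\label{eq:net}
\cH=\sum_au_an_a+\sum_{e=ab}t_e\,(n_a+n_b-T_e-T_e^*).
\end{equation}
Throughout, $C$ and $c$ denote positive constants that depend only on $\alpha$ and on the periodic network. Note that $0\le\cH\le CNK$.

\begin{theorem}[\textbf{Dimensional reduction in a network}]\label{thm:net}\mbox{}\\
Let $\alpha\notin2\Z$. Consider a subnetwork with $M\ge N$ rooms and a square $\Omega$ containing its $1$-neighborhood. For $0<\eps\le c\,(N^4K^2)^{-3}$, the potential $V_\eps$ of~\eqref{eq:Veps} below satisfies $|V_\eps|+|\nabla V_\eps|\le C\eps^{-12}$ and
$$
\big|\eps^{-1}\lambda_k(H^\alpha_N(V_\eps))-\lambda_k(\cH)\big|\le CN^4K^2\eps^{1/3}\qquad\text{for all }k\le\binom MN .
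$$
\end{theorem}

Obtaining graph Laplacians from rooms joined by weak channels is classical for one particle~\cite{CdV}. What matters here is the treatment of the statistics, and that $\eps$ need only be polynomially small.

\section{A case for free fermions}

Theorem~\ref{thm:net} seems at first to point away from hardness. If the rooms form a straight chain, all the angles in~\eqref{eq:hop} vanish. Then $\cH$ describes hard-core bosons on a line, which are free fermions by the Jordan-Wigner transformation. This is the lattice version of the result of~\cite{RY1}, and one might expect tight confinement always to produce free fermions. We show in this section that the expectation fails on a triangle.

Let $G$ be a finite plane graph with straight edges, and $T_{ab}$ the hop along the edge $ab$. To a real symmetric matrix $h$, supported on the diagonal and on the edges, associate
$$
\widehat h=\sum_ah_{aa}n_a+\sum_{\{a,b\}}h_{ab}\,(T_{ab}+T_{ab}^*).
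$$

\begin{lemma}[\textbf{Separated groups}]\label{lem:sep}\mbox{}\\
Partition the vertices into groups with pairwise disjoint convex hulls. There is a diagonal unitary that turns each hop inside a group into the same hop with the sum in~\eqref{eq:hop} restricted to that group. Hops in different groups then act on different tensor factors.
\end{lemma}

\begin{proof}
For each pair of groups choose a continuous branch of $\arg(\bx-\bx')$ on the product of their convex hulls. Conjugate by $\exp(\im\alpha\sum\arg(o_a-o_b)n_an_b)$, where the sum runs over pairs of vertices in different groups.
\end{proof}

\begin{lemma}[\textbf{Anyons on a triangle}]\label{lem:tri}\mbox{}\\
Let $1,2,3$ be a triangle of $G$ that contains no other vertex, and $h=vv^T$ with $v\in\R^3$. Put
$$
s=|v|^2,\qquad p=(v_1v_2v_3)^2,\qquad\beta=4\cos^2(\pi\alpha/2).
$$
Fix the occupation of the other vertices. With zero or three particles on the triangle, $\widehat h$ equals $0$ or $s$. With one particle it equals $vv^T$, up to a diagonal unitary. With two particles its eigenvalues are the roots of
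\begin{equation}\label{eq:cubic}
E\,(s-E)^2=\beta p .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep} we may ignore the other vertices, and only the last claim needs proof. Label the two-particle states by the empty vertex and write $\widehat h=s-\mathcal M$. Then $\mathcal M_{ii}=v_i^2$ and $|\mathcal M_{ij}|=|v_iv_j|$. The three hops $2\to3$, $1\to2$, $3\to1$ exchange the particles and turn their relative position by $\pm\pi$. Hence $\mathcal M_{12}\mathcal M_{23}\mathcal M_{31}=-p\,e^{\pm\im\pi\alpha}$. So $\mathcal M$ has trace $s$, vanishing principal minors of order two, and determinant $-2p(1+\cos\pi\alpha)=-\beta p$. Its eigenvalues solve $x^2(s-x)=\beta p$, and $E=s-x$.
\end{proof}

For fermions $\beta=0$, and two particles can fill the two zero modes of $vv^T$ at no cost. For all other statistics and $p>0$, the roots of~\eqref{eq:cubic} are strictly positive. The triangle therefore acts as a repulsive interaction, and this is the only interaction we shall need.

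\section{Argument for the main results}

\subsection{Removing the gauge field, and exclusion}

We use two local facts, both at the core of~\cite{RY1,RY2}. First, on a simply connected set of collision-free configurations, $S=\sum_{j<k}\arg(\bx_j-\bx_k)$ has a continuous branch, and
\begin{equation}\label{eq:gauge}
D_j\big(e^{-\im\alpha S}f\big)=-\im\,e^{-\im\alpha S}\,\nabla_jf .
\end{equation}

The second is the Hardy inequality for an isolated pair~\cite{LSol,RY2}. Write $\bx_{1,2}=\mathbf m\pm\frac r2(\cos\theta,\sin\theta)$ and suppose that no other particle lies in the closed disc of center $\mathbf m$ and radius $r/2$. For symmetric $\Phi$ and $\alpha\notin2\Z$,
\begin{equation}\label{eq:hardy}
\int_0^{2\pi}|\Phi|^2\,d\theta\le\frac{r^2}{2\,\mathrm{dist}(\alpha,2\Z)^2}\int_0^{2\pi}\big(|D_1\Phi|^2+|D_2\Phi|^2\big)\,d\theta .
\end{equation}
Indeed, the potentials of the other particles are removed on this disc by a phase symmetric in $\bx_1,\bx_2$. What remains is the operator $-\im\partial_\theta+\alpha$ on $\pi$-periodic functions, whose spectrum is $\alpha+2\Z$.

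We also recall that $|\nabla_j|\Phi||\le|D_j\Phi|$, and that the Poincar\'e constant of a product of probability spaces is the largest constant among the factors. The next lemma is a variant, for polygons, of the local exclusion principle of~\cite{LSol,LSei}.

\begin{lemma}[\textbf{Exclusion in a room}]\label{lem:excl}\mbox{}\\
Let $\alpha\notin2\Z$, let $R$ be a room and $m\ge2$. For any positions of the particles $m+1,\dots,N$ outside $R$,
$$
\int_{R^m}|\Phi|^2\le C\sum_{j\le m}\int_{R^m}|D_j\Phi|^2,
$$
with $C$ independent of $m$ and $N$.
\end{lemma}

\begin{proof}
Use the uniform probability on $R^m$ and call $\cT$ the sum on the right. Let $B(o,3\rho_0)\subset R$ and $\rho=\rho_0/\sqrt m$. Let $F_{jk}$ be the event that $|\frac12(\bx_j+\bx_k)-o|<\rho$, that $|\bx_j-\bx_k|<2\rho$, and that all other particles are outside $B(o,2\rho)$. These events are disjoint, and their union $F$ has probability at least
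$$
c\binom m2\rho^4\Big(1-\frac4{9m}\Big)^{m-2}\ge c .
$$
Each $F_{jk}$ is invariant under rotation of the pair about its midpoint, so~\eqref{eq:hardy} gives $\int_F|\Phi|^2\le C\cT$. If $\bar f$ is the mean of $|\Phi|$, Poincar\'e's inequality gives $\int(|\Phi|-\bar f)^2\le C\cT$. Restricting this to $F$ yields $\bar f^2\le C\cT$, and the claim follows.
\end{proof}

\subsection{From the plane to the lattice: proof of Theorem~\ref{thm:net}}

\noindent\textbf{The potential.} We make the guides tight by giving them a small weight, of order $\eps$, instead of a small width. Let $\ell_e,w_e$ be the length and width of $Q_e$. Let $\vartheta_a,\vartheta_e$ be smooth cut-offs with values in $[0,1]$, equal to $1$ on $R_a$, $Q_e$ and to $0$ at distance more than $\eps^2$ from them, with $k$-th derivatives $O(\eps^{-2k})$. Products of a fixed profile over the sides of the polygon will do. Set
$$
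\mu=\sum_a\frac{\vartheta_a}{|R_a|}+\Big(1-\sum_a\vartheta_a\Big)\Big(\eps^2+\eps\sum_e\frac{t_e\ell_e}{w_e}\,\vartheta_e\Big).
$$
Thus $\mu$ is the uniform probability density on each room, and $\mu\ge\eps t_e\ell_e/w_e$ on $Q_e$. Let $W=\sqrt\eps$ outside the rooms and $W=\eps u_a$ at the points of $R_a$ farther than $\eps^2$ from its boundary. In between, interpolate linearly in the distance to the boundary. Define
\begin{equation}\label{eq:Veps}
V_\eps=\frac{\Delta\sqrt\mu}{\sqrt\mu}+W .
\end{equation}
Since $\mu\ge\eps^2$, the $k$-th derivatives of $\log\mu$ are $O(\eps^{-4k})$, which gives the stated bounds on $V_\eps$.

Write wave-functions as $\Phi\prod_j\sqrt{\mu(\bx_j)}$. After an integration by parts, the norm and energy become
$$
\norm\Phi^2=\int|\Phi|^2\,d\mu^{\otimes N},\qquad
\cE(\Phi)=\sum_j\int\big(|D_j\Phi|^2+W(\bx_j)|\Phi|^2\big)\,d\mu^{\otimes N}.
$$

We view lattice states as symmetric functions $\psi$ on $\cA^N$ that vanish when an entry is repeated. For $e=ab$ and $\sigma'\in\cA^{N-1}$ put
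$$
d_e(\sigma')=\psi(b,\sigma')-e^{-\im\alpha\Theta_e(\sigma')}\,\psi(a,\sigma'),\qquad\Theta_e(\sigma')=\sum_{d\in\sigma'}\theta_e(d).
$$
If $\sigma'$ contains $a$ or $b$, one of the two terms vanishes and we set $\Theta_e=0$. Then
\begin{equation}\label{eq:latform}
\langle\psi,\cH\psi\rangle=\sum_\sigma\sum_ju_{\sigma_j}|\psi(\sigma)|^2+N\sum_e\sum_{\sigma'}t_e\,|d_e(\sigma')|^2 .
\end{equation}

Let $R_\sigma=\prod_jR_{\sigma_j}$. If $\sigma$ has distinct entries, let $S_\sigma$ be the branch of $S$ on $R_\sigma$, shifted so as to vanish at $(o_{\sigma_j})_j$. If moreover $a,b\notin\sigma'$, the set $(R_a\cup Q_e\cup R_b)\times R_{\sigma'}$ is simply connected and collision-free. The continuations of the two branches to this set satisfy
\begin{equation}\label{eq:branches}
S_{(a,\sigma')}=S_{(b,\sigma')}+\Theta_e(\sigma').
\end{equation}

\medskip

\noindent\textbf{Upper bound.} Let $\delta=\eps^{1/3}$ and let $R_a^r$ be the closed $r$-neighborhood of $R_a$. In a guide $e$ leaving $a$, use longitudinal and transverse coordinates $(s,y)\in[0,\ell_e]\times[-w_e/2,w_e/2]$. Let $U_a$ be the union of $R_a^{4\delta}$ and the rectangles
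$$
\{0\le s\le\ell_e-4\delta,\ |y|\le w_e/2+2\delta\}
$$
for all guides leaving $a$. For small $\delta$ this set is simply connected and disjoint from $R_b^{3\delta}$ for $b\ne a$. No point belongs to more than two of the $U_a$.

Choose $0\le\chi_a\le1$ supported in $U_a$, equal to $1$ on $R_a^{3\delta}$, with $|\nabla\chi_a|\le C/\delta$. For $|y|\le w_e/2+\delta$ we require that $\chi_a$ depend only on $s$, and decrease linearly from $1$ at $s=4\delta$ to $0$ at $s=\ell_e-4\delta$. Choose also $0\le\zeta\le1$ equal to $0$ on $\bigcup R_a^\delta$ and to $1$ outside $\bigcup R_a^{2\delta}$, with $|\nabla\zeta|\le1/\delta$. For $\sigma$ with distinct entries set
$$
F_\sigma=\prod_j\chi_{\sigma_j}(\bx_j)\prod_{j<k}\big(1-\zeta(\bx_j)\zeta(\bx_k)\big).
$$

On the support of $F_\sigma$, the pair $(\bx_j,\bx_k)$ lies in $U_{\sigma_j}\times R^{2\delta}_{\sigma_k}$ or in $R^{2\delta}_{\sigma_j}\times U_{\sigma_k}$. Both products are simply connected and collision-free, and their intersection is connected. Hence $S_\sigma$ extends to this support, and
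$$
\Phi=\sum_\sigma\psi(\sigma)\,e^{-\im\alpha S_\sigma}F_\sigma
$$
is a symmetric Lipschitz function with compact support away from collisions. At most one particle can be outside $\bigcup R_a^{2\delta}$, so at most two terms are non-zero at any point. On $R_\sigma$ we have $|\Phi|=|\psi(\sigma)|$, whence $\norm\Phi\ge\norm\psi$. Note also that
$$
\mu(U_a\setminus R_a)\le CK\eps,\qquad\text{so that}\qquad\prod_j\mu(U_{\sigma_j})\le C .
$$

Let $\norm\psi=1$. We estimate $\int|D_1\Phi|^2\,d\mu^{\otimes N}$ with the help of~\eqref{eq:gauge}, in three regions.

\smallskip

\noindent$\bullet$ Some particle $k\ge2$ is outside the rooms. We have $|\nabla_1F_\sigma|\le CN/\delta$, and this gradient vanishes unless $\bx_1\in U_{\sigma_1}\setminus R_{\sigma_1}$. The contribution is at most $CN^3K^2\eps^2/\delta^2$.

\smallskip

\noindent$\bullet$ All particles $k\ge2$ are in rooms, and $\bx_1$ is outside the supports of the $\vartheta_e$. The factors involving $\zeta$ equal $1$, and $\mu(\bx_1)=\eps^2$ wherever $D_1\Phi\ne0$. The contribution is at most $C\eps^2/\delta^2$.

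\smallskip

\noindent$\bullet$ The particles $k\ge2$ are in rooms $\sigma'$, and $\bx_1$ is in the support of $\vartheta_e$. There $\chi_a+\chi_b=1$. By~\eqref{eq:branches}, $|D_1\Phi|=|d_e(\sigma')|/(\ell_e-8\delta)$ for $4\delta<s<\ell_e-4\delta$, and $D_1\Phi=0$ for other $s$. The contribution is at most $\big(\eps t_e(1+C\delta)+C\eps^2\big)|d_e(\sigma')|^2$.

\smallskip

For the potential energy, the configurations in which every particle is in a room and farther than $\eps^2$ from its boundary give at most $\eps$ times the first term of~\eqref{eq:latform}. The other configurations carry a mass at most $CNK\eps$, and $\sum_jW(\bx_j)\le N\sqrt\eps$. Altogether
$$
\cE(\Phi)\le\eps\langle\psi,\cH\psi\rangle+CN^4K^2\eps^{4/3}.
$$
The min-max principle gives the upper bound of the theorem. In particular $\lambda_k(H^\alpha_N(V_\eps))\le CNK\eps$.

\medskip

\noindent\textbf{Lower bound.} Let $\Phi$ be smooth, symmetric and compactly supported away from collisions. Put $\cT_\sigma=\sum_j\int_{R_\sigma}|D_j\Phi|^2\,d\mu^{\otimes N}$, so that $\sum_\sigma\cT_\sigma\le\cE(\Phi)$. If $\sigma$ has distinct entries, let $f_\sigma=e^{\im\alpha S_\sigma}\Phi$ and let $\psi(\sigma)$ be its mean over $R_\sigma$. Otherwise let $f_\sigma=|\Phi|$ and $\psi(\sigma)=0$. The map $\Phi\mapsto\psi$ is linear.

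We use Poincar\'e's inequality in the first case and Lemma~\ref{lem:excl} in the second, and then the trace inequality in the variable $\bx_1$. For $\sigma=(a,\sigma')$ this gives
\begin{equation}\label{eq:trace}
\int_{R_\sigma}|f_\sigma-\psi(\sigma)|^2+\int_{\partial R_a\times R_{\sigma'}}|f_\sigma-\psi(\sigma)|^2\le C\,\cT_\sigma ,
\end{equation}
where all the factors carry their uniform probability measures. Since $W=\sqrt\eps$ outside the rooms, it follows that
\begin{equation}\label{eq:normlow}
\norm\psi^2\ge\norm\Phi^2-C\eps^{-1/2}\,\cE(\Phi).
\end{equation}

Now fix a guide $e=ab$, a tuple $\sigma'$ with distinct entries and a point $X'$ in the interior of $R_{\sigma'}$. Let $\bx_1$ run along a longitudinal segment of $Q_e$, from $\mathbf p\in\partial R_a$ to $\mathbf q\in\partial R_b$. By~\eqref{eq:gauge} and Cauchy-Schwarz,
$$
\Big(\ell_e\int|D_1\Phi|^2ds\Big)^{1/2}\ge|d_e(\sigma')|-\big|f_{(a,\sigma')}(\mathbf p,X')-\psi(a,\sigma')\big|-\big|f_{(b,\sigma')}(\mathbf q,X')-\psi(b,\sigma')\big| .
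$$
When $a,b\notin\sigma'$ this uses~\eqref{eq:branches}. In the other cases it follows by comparing the moduli of $\Phi$ at the two ends.

We square, using $(x-y)_+^2\ge(1-\sqrt\eps)x^2-\eps^{-1/2}y^2$, and integrate over the segments and over $X'$. With~\eqref{eq:trace} we obtain
$$
\int_{Q_e\times R_{\sigma'}}|D_1\Phi|^2\,d\mu^{\otimes N}\ge(1-\sqrt\eps)\,\eps t_e\,|d_e(\sigma')|^2-CK\sqrt\eps\,\big(\cT_{(a,\sigma')}+\cT_{(b,\sigma')}\big).
$$
Sum over $e$, $\sigma'$ and the $N$ particles. By Jensen's inequality, the potential energy is at least $\eps$ times the first term of~\eqref{eq:latform}. Hence
\begin{equation}\label{eq:enlow}
\eps\langle\psi,\cH\psi\rangle\le(1+CNK\sqrt\eps)\,\cE(\Phi).
\end{equation}
Consider a $k$-dimensional space of such $\Phi$ on which $\cE\le\lambda\norm\Phi^2$, with $\lambda\le CNK\eps$. By~\eqref{eq:normlow} the map $\Phi\mapsto\psi$ is injective on it, and by~\eqref{eq:enlow}
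$$
\eps\lambda_k(\cH)\le\lambda+CN^2K^2\eps^{3/2}.
$$
Letting $\lambda$ decrease to $\lambda_k(H^\alpha_N(V_\eps))$ concludes the proof.\qed

\subsection{From the lattice to spins: proof of Theorem~\ref{thm:spin}}

From now on $\alpha\notin\Z$. The hopping amplitudes $-t_e$ in~\eqref{eq:net} all have the same sign, whereas Lemma~\ref{lem:tri} needs both signs. We obtain them from the fluxes of additional anyons held in place.

\begin{lemma}[\textbf{Signs from pinned anyons}]\label{lem:sign}\mbox{}\\
For each periodic plane graph with straight edges and algebraic vertices there is a periodic network with the following property. Take a subgraph with $M$ vertices, a matrix $h$ on it with entries bounded by $K\ge1$, and $n\le M$. Then there are a subnetwork, parameters $0\le t_e,u_a\le CMK$, a particle number $N\le CM$ and a constant $E_1$ such that the $\binom Mn$ lowest eigenvalues of $\cH-E_1$ are those of $\widehat h$ with $n$ particles.
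\end{lemma}

\begin{proof}
Let $\omega=e^{-2\pi\im\alpha}\ne1$. If $\omega=-1$, put $m=1$. Otherwise the powers of $\omega$ are dense in a subgroup of the circle with at least three elements, and we fix $m$ such that $0$ is interior to the convex hull of $1,\omega,\dots,\omega^m$. In both cases, for all $x\in\R$ and $\nu\in\Z$ we can solve
\begin{equation}\label{eq:cone}
-\sum_{k=0}^mt_k\,\omega^{\nu+k}=x,\qquad0\le t_k\le C|x| .
\end{equation}

Around each vertex place a room, circumscribed about a small circle and having a side perpendicular to each incident edge. Replace each edge by a thin bundle of parallel guides $e_0,\dots,e_m$. Between any two consecutive guides place a small room with no guide, called a pocket. Keep the rooms, guides and pockets of the subgraph, and let $N$ be $n$ plus the number of pockets.

Consider the states with all pockets occupied. Put $\phi(a)=\sum_d\arg(o_a-o_d)$, with $d$ running over the pockets and any fixed determinations of the angles. For a guide $e$ in the bundle of $ab$,
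$$
\sum_d\theta_e(d)=\phi(b)-\phi(a)+2\pi\nu_e,\qquad\nu_e\in\Z .
$$
Consecutive guides enclose exactly one pocket, so $\nu_{e_k}=\nu_{e_0}+k$ if they are numbered in the right direction. Seen from the other vertices of the graph, each guide sweeps the same angle as the edge $ab$. Conjugation by $\exp(\im\alpha\sum_a\phi(a)n_a)$ thus turns $T_{e_k}$ into $\omega^{\nu_{e_0}+k}T_{ab}$. We choose the $t_{e_k}$ by~\eqref{eq:cone} with $x=h_{ab}$.

Finally set $u_a=h_{aa}-\sum_{e\ni a}t_e+B$ on the vertices and $u_d=0$ on the pockets. Then $\cH$ is $B$ times the number of particles on vertices, plus an operator of norm at most $CMK$ that conserves this number. The number is at least $n$, with equality exactly when all pockets are occupied. Taking $B$ to be a large multiple of $MK$ and $E_1=Bn$ proves the lemma.
\end{proof}

It remains to simulate~\eqref{eq:XY} by some $\widehat h$. We use first-order perturbation theory, as in the gadget constructions of~\cite{KKR,OT}, in the following form. Let $H_0\ge0$ have kernel projection $P$, with $H_0\ge g(1-P)$, and let $B$ be self-adjoint with $\norm B\le g/4$. Then for $k\le\mathrm{rank}\,P$,
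\begin{equation}\label{eq:pert}
\big|\lambda_k(H_0+B)-\lambda_k(PBP|_{\mathrm{ran}P})\big|\le2\norm B^2/g .
\end{equation}
The upper bound on $\lambda_k(H_0+B)$ is the min-max principle. For the lower bound, the off-diagonal blocks of $B$ are at least $-2\norm B^2g^{-1}P-\frac g2(1-P)$.

\medskip

\noindent\textbf{The graph.} Around each site $i$ of the triangular lattice draw a small regular hexagon whose sides face the six neighbors. Put $24$ equally spaced \emph{rim} vertices on its boundary, numbered cyclically from a corner, so that corners and midpoints of sides are even. Join consecutive rim vertices, and join all of them to a \emph{hub} at the center. We call this a wheel.

For each bond $\langle ij\rangle$ join the two facing midpoints by an edge, and one facing pair of odd vertices by another. Complete each of these two edges $ab$ to a thin triangle $\tau=(a,b,m)$ by a new \emph{mediator} vertex $m$. These link triangles are pairwise disjoint and contain no other vertex. We keep the wheels and links of the $n$ given sites, and work with $n$ particles.

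\medskip

\noindent\textbf{One qubit per wheel.} Let $q^2=12(1+\sqrt2)$. Let $h_i$ be the sum of the matrices $vv^T$ over the $24$ triangles of wheel $i$, with $v=(1,-q,-q)$ and the entry $1$ at the hub. Sums of rank-one terms of this kind are borrowed from Tasaki's flat-band models~\cite{Tas}. By Lemma~\ref{lem:tri}, each of the $24$ terms of $\widehat h_i$ is non-negative, and is strictly positive when its triangle holds two or more particles.

With one particle, the kernel is given by $\psi_{\rm hub}=q(\psi_k+\psi_{k+1})$ for all $k$. It is two-dimensional:
$$
\psi_{\rm even}=x,\qquad\psi_{\rm odd}=y,\qquad\psi_{\rm hub}=q(x+y).
$$
The squared norm $12|x|^2+12|y|^2+q^2|x+y|^2$ is a quadratic form in $(x,y)$. The inverse of its matrix is the Gram matrix of the projections onto the kernel of an even and an odd rim vertex. These two projections therefore have the same squared length $r$, and the cosine of their angle is $-q^2/(12+q^2)=-1/\sqrt2$. Their Bloch vectors are thus orthogonal. In a suitable basis of the kernel, the compression of $n_a$ is
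\begin{equation}\label{eq:ports}
\tfrac r2(1+X_i)\quad(a\text{ even}),\qquad\tfrac r2(1+Y_i)\quad(a\text{ odd}).
\end{equation}

With two or more particles on the wheel, the kernel is trivial. Indeed, a zero mode vanishes on configurations with two particles on one triangle. This covers all configurations with an occupied hub, and all those with two adjacent occupied rim vertices. In any other configuration, take a particle at the rim vertex $k$. It is alone on the triangle $({\rm hub},k,k+1)$. The linear relation imposed by this triangle makes the amplitude a multiple of that of the configuration where the particle has moved to $k+1$. Repeating the move brings it next to another particle, so the amplitude is zero.

Now apply Lemma~\ref{lem:sep} to the hexagons, on states with empty mediators. There are $n$ particles on $n$ wheels, so the kernel of $\sum_i\widehat h_i$ has exactly one particle per wheel and is $(\mathbb C^2)^{\otimes n}$. The gap above it is at least a constant $c>0$, since there are finitely many sectors for one wheel.

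For a link $\tau=(a,b,m)$ on the bond $\langle ij\rangle$ put $J_\tau=4J_{ij}/r^2$, and define on states with empty mediators
$$
H_1=\Gamma\sum_i\widehat h_i+\sum_\tau J_\tau\Big(n_a-\frac r2\Big)\Big(n_b-\frac r2\Big).
$$
By~\eqref{eq:ports}, the compression of the second sum to the kernel of the first is $H^{\rm XY}$. For $\Gamma\ge CnK$,~\eqref{eq:pert} gives
\begin{equation}\label{eq:step1}
|\lambda_k(H_1)-\lambda_k(H^{\rm XY})|\le C(nK)^2/\Gamma,\qquad k\le2^n .
\end{equation}

\medskip

\noindent\textbf{The interaction.} We now produce the products $n_an_b$ from hopping alone. Since $\alpha\notin\Z$ we have $\beta>0$. For a large $\Lambda$ and each link, let $h_\tau=vv^T$ with
$$
v=(\kappa_\tau,\kappa_\tau,1),\qquad\kappa_\tau=\big(J_\tau/(\beta\Lambda)\big)^{1/4},
$$
where the entry $1$ is at the mediator. Put $\kappa=\max_\tau\kappa_\tau\le C(K/\Lambda)^{1/4}$. Let $P_\tau$ be the spectral projection of $\widehat h_\tau$ on $[0,1/2]$. From $\norm{\widehat h_\tau-n_m}\le C\kappa$ we get
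$$
\norm{P_\tau-(1-n_m)}\le C\kappa .
$$
By Lemma~\ref{lem:tri}, $\widehat h_\tau P_\tau$ vanishes unless the link holds exactly two particles. In that sector it equals $P_\tau$ times the small root of~\eqref{eq:cubic}, which is $\beta\kappa_\tau^4(1+O(\kappa^2))$. Hence
\begin{equation}\label{eq:link}
\big\lVert\Lambda\widehat h_\tau P_\tau-J_\tau n_an_b(1-n_m)\big\rVert\le CK\kappa .
\end{equation}

Define the one-body matrix $h$ by
$$
\widehat h=\Gamma\sum_i\widehat h_i+\Lambda\sum_\tau\widehat h_\tau-\frac r2\sum_\tau J_\tau(n_a+n_b).
$$
The $\widehat h_\tau$ commute, by Lemma~\ref{lem:sep}. So $H_0=\Lambda\sum_\tau\widehat h_\tau(1-P_\tau)$ has kernel projection $P=\prod_\tau P_\tau$ and gap at least $\Lambda/2$, while $\norm{\widehat h-H_0}\le Cn\Gamma$.

The projection $P$ is within $Cn\kappa$ of the projection onto states with empty mediators. For $n\kappa$ small, the two are therefore conjugate by a unitary within $Cn\kappa$ of the identity. With~\eqref{eq:pert} and~\eqref{eq:link} we obtain, for $\Lambda$ larger than a polynomial in $n$ and $\Gamma$,
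\begin{equation}\label{eq:step2}
\Big|\lambda_k(\widehat h)+\frac{r^2}4\sum_\tau J_\tau-\lambda_k(H_1)\Big|\le C\frac{(n\Gamma)^2}\Lambda+Cn^2\Gamma\Big(\frac K\Lambda\Big)^{1/4},\qquad k\le2^n .
\end{equation}

\medskip

\noindent\textbf{Conclusion.} Choose $\Gamma$ and then $\Lambda$, polynomial in $n$ and $K$, so that the right sides of~\eqref{eq:step1} and~\eqref{eq:step2} are at most $1/(4K)$. Lemma~\ref{lem:sign} realizes the spectrum of $\widehat h$ in a network with polynomially bounded parameters and $N\le Cn$. Theorem~\ref{thm:net}, with $\eps$ polynomially small, transfers it to $H^\alpha_N(V_\eps)$ with a further error $1/(4K)$. The square $\Omega$ has side $L\le CK$. Rescaling it to the unit square multiplies the spectrum by $L^2$, so $A=(\eps L^2)^{-1}$.

All the parameters are given by explicit formulas or by the fixed-size linear problem~\eqref{eq:cone}. An error $\xi$ in the $t_e,u_a$ moves the eigenvalues of $\cH$ by at most $CN\xi$. Hence $O(\log(nK))$ digits of each parameter, and of $\alpha$, are enough.\qed

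\subsection{Discretization: proof of Theorem~\ref{thm:main}}

Let $\alpha\notin\Z$. The potential of Theorem~\ref{thm:spin} has a polynomial Lipschitz constant. Its bilinear interpolation on a polynomially fine grid is therefore uniformly as close to it as we need, and a change $\delta V$ moves the eigenvalues by at most $N\norm{\delta V}_\infty$. Together with the theorem of~\cite{PM}, this proves that $\mathrm{ANYON}(\alpha)$ is QMA-hard.

For membership in QMA we must discretize~\eqref{eq:H} for an arbitrary input, with a polynomial mesh. Add a constant so that $V\ge0$. In this subsection $\mathsf P$ denotes a polynomial in $N$ and $K$, which depends on $\alpha$ and may change from line to line. Let $E=\lambda_1(H^\alpha_N(V))$. Putting the particles in disjoint squares and using~\eqref{eq:gauge} shows $E\le\mathsf P$.

The difficulty lies at the collisions. A Hardy inequality alone makes the cost of a hard core tend to zero with its radius, but we need a power rate whose exponent does not depend on $N$.

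\begin{lemma}[\textbf{Cost of a small hard core}]\label{lem:core}\mbox{}\\
There is $\gamma\in(0,1]$, depending only on $\alpha$, with the following property. For $r\le1/\mathsf P$ there is a normalized state of energy at most $E+\mathsf Pr^\gamma$ that vanishes whenever two particles are within distance $r$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a normalized ground state, extended by zero. By~\eqref{eq:dia}, $|\Phi|\le e^{tE}e^{t\Delta}|\Phi|$. Take the $L^2$ norm in $\bx_{k+1},\dots,\bx_N$ and use Cauchy-Schwarz in the other variables. This bounds the $k$-particle marginal of $|\Phi|^2$ by $e^{2tE}(8\pi t)^{-k}$. With $t=1/E$, the two- and three-particle marginals are thus bounded by $\mathsf P$.

For a real Lipschitz function $\xi$, the eigenvalue equation gives
\begin{equation}\label{eq:ims}
\big\langle\xi\Phi,(H^\alpha_N(V)-E)\,\xi\Phi\big\rangle=\int|\nabla\xi|^2|\Phi|^2 .
\end{equation}
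This holds also for non-symmetric $\xi$, with the same quadratic form. Put $r_{12}=|\bx_1-\bx_2|$ and
$$
\cN(r)=\sum_j\int_{r_{12}<r}|D_j\Phi|^2,\qquad m(r)=r^{-2}\int_{r\le r_{12}<2r}|\Phi|^2 .
$$
Take $\xi$ equal to $1$ for $r_{12}\le r$ and to $0$ for $r_{12}\ge2r$. Then~\eqref{eq:ims} and the two-particle bound give
$$
\cN(r)\le Cm(r)+\mathsf Pr^2 .
$$
On the part of $\{r\le r_{12}<2r\}$ where no third particle is within $2r$ of the midpoint of the pair, we apply~\eqref{eq:hardy}. The remaining part has probability at most $\mathsf Pr^4$, by the three-particle bound. Hence
$$
m(r)\le C\big(\cN(2r)-\cN(r)\big)+\mathsf Pr^2 .
$$
As in Widman's hole-filling argument~\cite{Wid}, the two inequalities combine to
$$
\cN(r)\le2^{-\gamma}\cN(2r)+\mathsf Pr^2,
$$
with $\gamma\in(0,1]$ depending only on $C$. Iterating from $\cN\le E$ gives $\cN(r)\le\mathsf Pr^\gamma$, and then $m(r)\le\mathsf Pr^\gamma$.

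Finally apply~\eqref{eq:ims} to $\xi=\prod_{j<k}\xi_0(|\bx_j-\bx_k|)$, where $\xi_0$ rises linearly from $0$ at $r$ to $1$ at $2r$. The right side is at most $CN^4m(r)$, and $\norm{\xi\Phi}^2\ge1-\mathsf Pr^2$.
\end{proof}

Let $1/\eta$ be an integer and take as sites the points of $\eta\Z^2\cap\Omega$. Call a configuration admissible if its particles are at mutual sup-distance at least $3\eta$. Let $H_\eta$ be the compression to admissible configurations of
$$
\sum_a\big(V(o_a)+4\eta^{-2}\big)n_a-\eta^{-2}\sum_{\langle ab\rangle}(T_{ab}+T_{ab}^*).
$$
We regard its states as symmetric functions $\psi$ on $(\eta\Z)^{2N}$ that vanish on non-admissible points, with weight $\eta^{2N}$ per point. The kinetic energy $\cT_\eta(\psi)$ is then the sum over the edges of $(\eta\Z)^{2N}$ of the squared difference quotients, taken with the phases~\eqref{eq:hop}. Write $\cT(\Phi)=\sum_j\norm{D_j\Phi}^2$. We claim that
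\begin{equation}\label{eq:disc}
|\lambda_1(H_\eta)-E|\le\mathsf P\eta^\gamma\qquad\text{for }\eta\le1/\mathsf P .
\end{equation}

\smallskip

\noindent$\bullet$ \emph{From the plane to the grid.} Take the state of Lemma~\ref{lem:core} with $r=20\eta$ and shrink it by the factor $1-2\eta$ about the center of $\Omega$. This changes the energy by at most $\mathsf P\eta$. The resulting $\Phi$ vanishes on the cube of side $\eta$ centered at any non-admissible point.

For admissible $X$, let $\psi(X)$ be the mean of $e^{\im\alpha(S-S(X))}\Phi$ over the cube centered at $X$. The union of this cube with an adjacent one is convex and collision-free, so~\eqref{eq:gauge} applies on it. Jensen's inequality gives $\cT_\eta(\psi)\le\cT(\Phi)$, and Poincar\'e's inequality gives $\norm\psi^2\ge\norm\Phi^2-\eta^2\cT(\Phi)$. Since $V$ is non-negative and Lipschitz, the potential energy increases by at most $\mathsf P\eta$.

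\smallskip

\noindent$\bullet$ \emph{From the grid to the plane.} A closed cell of $(\eta\Z)^{2N}$ with an admissible vertex is collision-free. On it, interpolate $e^{\im\alpha S}\psi$ multilinearly and multiply by $e^{-\im\alpha S}$. On the other cells put zero. The pieces agree on common faces and define a symmetric $\Phi$ in the form domain.

The interpolant is an expectation over a random vertex with independent coordinates. Jensen's inequality gives $\cT(\Phi)\le\cT_\eta(\psi)$, and again an increase of at most $\mathsf P\eta\norm\psi^2$ in potential energy. The Poincar\'e inequality for this product measure gives $\norm\Phi^2\ge\norm\psi^2-\eta^2\cT_\eta(\psi)$.

\smallskip

These two comparisons prove~\eqref{eq:disc}. Choose $\eta$ polynomially small, so that the error is below $1/(4K)$. The matrix $H_\eta$ is indexed by bit strings of polynomial length, and we extend it by a large diagonal entry on strings that do not encode an admissible configuration. It has polynomial norm and at most $4N+1$ non-zero entries per row, which can be located and computed in polynomial time. The evolution generated by such a matrix can be simulated by a quantum circuit of polynomial size~\cite{ATS}. Phase estimation on a witness state then decides the problem, as in~\cite{CGW}. Hence $\mathrm{ANYON}(\alpha)$ is in QMA.

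Finally let $\alpha\in\Z$. The energy is $Ne_1$ or $e_1+\dots+e_N$. For a single particle no hard core is needed, and the two maps above are linear. By the min-max principle they show that $e_1,\dots,e_N$ are within $\mathsf P\eta$ of the corresponding eigenvalues of a matrix of size at most $\eta^{-2}$. These can be computed in polynomial time.\qed

\section{Conclusions}

Among abelian statistics, bosons and fermions are the only ones whose ideal gas can be solved efficiently in a general potential, unless $\mathrm P=\mathrm{QMA}$. The proof uses the statistics in three ways. Because $\alpha$ is not an even integer, the particles exclude each other from a room. Because it is not an odd integer, two of them repel on a triangle. Because it is not an integer, pinned particles act as fluxes and change the signs of the hopping amplitudes.

The result concerns the worst case, and the potentials are designed for the purpose. It does not rule out a solution of the homogeneous gas or of the harmonic trap. We have not optimized the polynomial exponents, and the constants degenerate as $\alpha$ approaches an integer. It would be interesting to know how fast $\alpha$ may approach an integer, as $N$ grows, before the problem becomes tractable.

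\end{document}
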